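\documentclass[12pt,final]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\dN}{\mathbb{Z}_+}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tmix}{\mathrm{t}_{\textsc{mix}}}
\newcommand{\wmix}{\mathrm{w}_{\textsc{mix}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\supp}{\mathrm{supp}}

\title{A short proof of cutoff on abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
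Blachar, Hermon and Salez recently obtained a sharp bound on the mixing window of a random walk on a finite abelian group, and deduced that cutoff is equivalent to the product condition for logarithmically sparse walks. We give a short proof of their bound, in full generality and with a smaller constant. The only result we quote is the Efron--Stein inequality. We apply it after cutting the jump counts into Poisson blocks of mean at most $1/4$. On such a block, the weighted Poincar\'e inequality needed for the proof follows from $(a+b)^2\le 2a^2+2b^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main estimate}

Let $G$ be a finite abelian group with $|G|\ge 2$, and let $\mu$ be a probability measure whose support generates $G$. No symmetry is assumed. The \emph{abelian random walk} $(X_t)_{t\ge 0}$ starts from $0$ and adds an independent sample from $\mu$ at each ring of a rate-one Poisson clock. Its generator is
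\begin{eqnarray}
\cL h(g) & := & \sum_{s\in G}\mu(s)\left[h(g+s)-h(g)\right].
\end{eqnarray}
Write $\mu_t$ for the law of $X_t$ and $\cU$ for the uniform law on $G$. The \emph{total-variation distance}
\begin{eqnarray}
\dd(t) & := & \frac12\sum_{g\in G}\left|\mu_t(g)-\cU(g)\right|
\end{eqnarray}
is continuous and non-increasing in $t$, and tends to $0$. The \emph{mixing time} and the \emph{width of the mixing window} are
\begin{equation}
\tmix(\varepsilon) \ := \ \inf\{t\ge 0\colon \dd(t)\le\varepsilon\},\qquad
\wmix(\varepsilon) \ := \ \tmix(\varepsilon)-\tmix(1-\varepsilon),
\end{equation}
and we abbreviate $\tmix:=\tmix(1/(2e))$. Two further parameters enter the result. The \emph{spectral gap}, denoted $\gap$, is the largest constant such that every $h\colon G\to\dR$ satisfies
\begin{eqnarray}
\label{def:gap}
\gap\,\Var_\cU(h) & \le & \langle h,-\cL h\rangle \ = \ \frac{1}{2|G|}\sum_{g,s\in G}\mu(s)\left[h(g+s)-h(g)\right]^2,
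\end{eqnarray}
where $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\cU)$. The \emph{sparsity} of the walk is measured by $\mu_\star:=\min\{\mu(s)\colon s\in\supp(\mu)\}$, which appears only through the function
\begin{eqnarray}
\ell(t) & := & \max\left\{1,\log\frac{1}{\mu_\star t}\right\}.
\end{eqnarray}
The purpose of this note is to give a simpler proof of the following estimate, which is the main theorem of Blachar, Hermon and Salez \cite[Theorem 1]{BHS}.

\begin{theorem}[Width of the mixing window]\label{th:wmix}
Every abelian random walk satisfies, for all $\varepsilon\in(0,1/2)$,
\begin{equation}
\wmix(\varepsilon) \ \le \ C_\varepsilon\sqrt{\frac{\tmix\,\ell(\tmix)}{\gap}},
\qquad\textrm{where}\qquad
C_\varepsilon \ := \ \frac{\sqrt{50\lceil\log(1/\varepsilon)\rceil}}{\varepsilon^2}.
\end{equation}
\end{theorem}

The constant obtained in \cite{BHS} is $\varepsilon^{-3}\big(1+\sqrt{550\lceil\log(1/\varepsilon)\rceil}\big)$. That paper also shows, by a separate construction which we do not revisit, that the estimate is sharp apart from the value of $C_\varepsilon$.

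\subsection{Implications for cutoff}

Now let $(G,\mu)$ depend on an index $n\to\infty$. The sequence has a \emph{cutoff} if $\wmix(\varepsilon)/\tmix\to 0$ for each $\varepsilon\in(0,1/2)$, and it satisfies the \emph{product condition} if $\gap\,\tmix\to\infty$. Dividing the bound of Theorem \ref{th:wmix} by $\tmix$ gives the first of the two criteria of \cite{BHS}.

\begin{corollary}[Cutoff]\label{co:cutoff}
If $\gap\,\tmix/\ell(\tmix)\to\infty$, then there is a cutoff.
\end{corollary}

The second criterion, which partially settles a conjecture from \cite{HHS}, needs one more counting argument. We include it at the end of the note.

\begin{corollary}[Logarithmic sparsity]\label{co:sparse}
If $1/\mu_\star=O(\log|G|)$, then there is a cutoff if and only if the product condition holds.
\end{corollary}

\subsection{Related work}

The use of \emph{varentropy} to prove cutoff is due to Salez \cite{Salez24}, as is the idea of bounding it by the time derivative of entropy \cite{SalezDiff}. Pedrotti and Salez \cite{PS1} adapted this idea to finite chains, at the cost of a factor of order $\log(1/\mu_\star)$. They later found two arguments that avoid varentropy \cite{PS2,PS3}. The first is set in smooth spaces. The second bounds the window through the Poincar\'e constants of the laws $\mu_t$, which in non-negative curvature only gives a width of order $\tmix$. The Efron--Stein inequality is also used to bound varentropy by Zhu \cite{Zhu}, for random Cayley graphs.

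The closest work is \cite{BHS}, which contains the only earlier proof of Theorem \ref{th:wmix} that we know. We keep its plan: write $X_t$ in terms of independent Poisson variables, tensorize a weighted Poincar\'e inequality, and apply the result to $\log\mu_t$. The simplification lies in two places.

The first is the Poincar\'e inequality. In \cite{BHS}, it is proved for a Poisson law of arbitrary mean. This uses Miclo's Hardy criterion \cite{Miclo}, a general lemma on birth-death chains with log-concave equilibrium, a tailored choice of rates and Stirling's formula. The inequality is then transferred to $G$ by super-additivity of the weight. We observe that, by infinite divisibility, only means at most $1/4$ are needed. The Poisson weights then decay geometrically from the origin, and the elementary absorption argument for Hardy inequalities applies directly on $G$. None of the tools just listed is required.

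The second is the passage to the mixing window, for which \cite{BHS} quotes \cite[Lemma 5.4]{SalezNotes}. That lemma rests on a reverse Pinsker inequality and on a bound for the mixing time in terms of entropy \cite[Lemmas 8 and 7]{Salez24}. We prove the former in three lines, using the overlap measure that appears in \cite{PS2,PS3}. We replace the latter by the fact that entropy is produced at rate at least $2\,\gap\,\dd^2(t)$. This is a form of the transportation-information inequality of Guillin, L\'eonard, Wu and Yao \cite{GLWY}, and we prove it as well.

\section{Proof of the main estimate}

We start with two classical facts:
\begin{equation}
\label{classical}
\tmix(\varepsilon) \ \le \ \left\lceil\log\frac1\varepsilon\right\rceil\tmix
\qquad\textrm{and}\qquad
\gap\,\tmix(\varepsilon) \ \ge \ \log\frac{1}{2\varepsilon}.
\end{equation}
For the first, the identity $\mu_{t+u}-\cU=(\mu_t-\cU)\star(\mu_u-\cU)$ shows that $2\dd$ is sub-multiplicative, so $2\dd(k\,\tmix)\le e^{-k}$ for every integer $k\ge 1$. For the second, the characters of $G$ form an orthonormal eigenbasis of $\cL$, so some non-trivial character $\chi$ has an eigenvalue with real part $-\gap$. Since $|\chi|=1$ and $\chi$ has mean zero under $\cU$, we get $e^{-\gap\,t}=|\EE[\chi(X_t)]|\le 2\dd(t)$.

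\subsection{The varentropy approach}

For $t>0$, the density $f_t:=|G|\mu_t$ is positive on $G$. Define the \emph{relative entropy}, the \emph{varentropy} and the \emph{entropy production} by
\begin{equation}
H(t) \ := \ \EE\left[\log f_t(X_t)\right],\qquad
V(t) \ := \ \Var\left[\log f_t(X_t)\right],\qquad
I(t) \ := \ -H'(t).
\end{equation}
Recall that $H(t)\ge 0$, with equality only if $\mu_t=\cU$. The proof is based on two lower bounds for $I$. The first one is \cite[Theorem 3]{BHS}, with $16$ in place of $550$.

\begin{theorem}[Entropy production]\label{th:prod}
For every $t>0$,
\begin{equation}
V(t) \ \le \ 16\,t\,\ell(t)\,I(t)
\qquad\textrm{and}\qquad
2\,\gap\,\dd^2(t) \ \le \ I(t).
\end{equation}
\end{theorem}

We prove this in Sections \ref{sec:poincare} and \ref{sec:prod}. To deduce the main estimate from it, we use the following variant of \cite[Lemma 8]{Salez24}.

\begin{lemma}[Reverse Pinsker inequality]\label{lm:pinsker}
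For every $t>0$,
\begin{eqnarray}
\left(1-\dd(t)\right)H(t) & \le & \sqrt{V(t)}+\dd(t).
\end{eqnarray}
\end{lemma}

\begin{proof}
The measure $\lambda:=\min\{\mu_t,\cU\}$ has total mass $1-\dd(t)$, so the left-hand side equals
\begin{equation*}
\sum_{g\in G}\lambda(g)\left[H(t)-\log f_t(g)\right]+\sum_{g\in G}\lambda(g)\log f_t(g).
\end{equation*}
Since $\lambda\le\mu_t$, the first sum is at most $\EE|H(t)-\log f_t(X_t)|\le\sqrt{V(t)}$. Since $\lambda\le\cU$, the second is at most $\sum_g\cU(g)(f_t(g)-1)_+=\dd(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wmix}]
Let $t_0:=\tmix(1-\varepsilon)$ and $t_1:=\tmix(\varepsilon)$. We may assume that $w:=t_1-t_0$ is positive. Set $M:=\lceil\log(1/\varepsilon)\rceil\,\tmix\,\ell(\tmix)$. The function $t\mapsto t\ell(t)$ is non-decreasing and $\ell$ is non-increasing, so (\ref{classical}) gives $t\ell(t)\le M$ for $t\le t_1$. It also gives $1/\gap\le\tmix\le M$.

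On the interval $(t_0,t_1)$ we have $\varepsilon\le\dd\le 1-\varepsilon$, and in particular $H>0$. There, Lemma \ref{lm:pinsker} and Theorem \ref{th:prod} yield
\begin{eqnarray*}
\varepsilon H & \le & \sqrt{16MI}+\sqrt{MI/2} \ \le \ 5\sqrt{MI}.
\end{eqnarray*}
Together with the second bound of Theorem \ref{th:prod}, this shows that on $(t_0,t_1)$,
\begin{equation*}
\left(\frac1H\right)' \ \ge \ \frac{\varepsilon^2}{25M}
\qquad\textrm{and}\qquad
-H' \ \ge \ 2\varepsilon^2\,\gap.
\end{equation*}
Integrate the first inequality over the left half of the interval, and the second over the right half. At the midpoint $t_*$, we find
\begin{equation*}
\frac{1}{H(t_*)} \ \ge \ \frac{\varepsilon^2w}{50M}
\qquad\textrm{and}\qquad
H(t_*) \ \ge \ \varepsilon^2w\,\gap.
\end{equation*}
Multiplying these gives $w^2\le 50M/(\varepsilon^4\,\gap)$, which is the claim.
\end{proof}

\subsection{Poincar\'e inequality for the random walk}\label{sec:poincare}

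We use the Efron--Stein inequality \cite{ES} in the following form \cite[Theorem 3.1]{BLM}. If $Z$ is a bounded function of independent variables $N_1,\ldots,N_p$, and each $Z_j$ is a bounded function of $(N_i)_{i\ne j}$, then
\begin{eqnarray}
\label{ES}
\Var(Z) & \le & \sum_{j=1}^p\EE\left[(Z-Z_j)^2\right].
\end{eqnarray}
The usual Poincar\'e inequality for $\mu_t$ gives the step from $g$ to $g+s$ a weight proportional to $\mu_t(g)$. The next proposition lowers this weight when $g+s$ is much less likely than $g$.

\begin{proposition}[Weighted Poincar\'e inequality]\label{pr:poincare}
Let $t>0$ and $K\ge 4+\frac{1}{\mu_\star t}$. Then every $h\colon G\to\dR$ satisfies
\begin{eqnarray}
\Var\left[h(X_t)\right] & \le & 4t\sum_{g,s\in G}\mu(s)\min\left\{\mu_t(g),K\mu_t(g+s)\right\}\left[h(g+s)-h(g)\right]^2.
\end{eqnarray}
\end{proposition}

\begin{proof}
For each $s\in\supp(\mu)$, cut $[0,t]$ into $\lceil 4t\mu(s)\rceil$ equal intervals, and count the jumps of type $s$ in each of them. As $G$ is abelian, this gives $X_t=N_1s_1+\cdots+N_ps_p$, where the $s_j\in\supp(\mu)$ are deterministic and the $N_j$ are independent Poisson variables. Their means $\tau_j=t\mu(s_j)/\lceil 4t\mu(s_j)\rceil$ satisfy
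\begin{equation}
\label{means}
\frac1K \ \le \ \tau_j \ \le \ \frac14
\qquad\textrm{and}\qquad
\sum_{j\colon s_j=s}\tau_j \ = \ t\mu(s).
\end{equation}
By (\ref{ES}), we have $\Var[h(X_t)]\le\sum_j\EE[\Delta_j^2]$, where $\Delta_j:=h(X_t)-h(X_t-N_js_j)$.

Fix $j$ and drop it from the notation. Then $X_t=Y+Ns$ with $Y$ independent of $N$. Since $\PP(N=m+1)\le\tau\,\PP(N=m)$ for all $m\ge 0$, every non-negative function $F$ satisfies
\begin{eqnarray}
\label{shift}
\EE\left[F(Y,N-1)\ind_{N\ge 1}\right] & \le & \tau\,\EE\left[F(Y,N)\right].
\end{eqnarray}
Now $\Delta$ vanishes when $N=0$. When $N\ge 1$, we separate the last jump from the others:
\begin{eqnarray*}
\Delta & = & \left[h(X_t)-h(X_t-s)\right]+\left[h(Y+(N-1)s)-h(Y)\right].
\end{eqnarray*}
Using $(a+b)^2\le 2a^2+2b^2$, and then (\ref{shift}) on the second bracket, we obtain
\begin{eqnarray*}
\EE[\Delta^2] & \le & 2\,\EE\left[\left(h(X_t)-h(X_t-s)\right)^2\ind_{N\ge 1}\right]+2\tau\,\EE[\Delta^2].
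\end{eqnarray*}
As $2\tau\le 1/2$, the last term can be absorbed into the left-hand side, which leaves
\begin{eqnarray*}
\EE[\Delta^2] & \le & 4\sum_{g\in G}\PP\left(X_t=g+s,\,N\ge 1\right)\left[h(g+s)-h(g)\right]^2.
\end{eqnarray*}
The probability in this sum is at most $\mu_t(g+s)\le\tau K\mu_t(g+s)$. It is also at most $\tau\mu_t(g)$, by (\ref{shift}) with $F(y,m)=\ind_{y+ms=g}$. Summing over $j$ with the help of (\ref{means}) finishes the proof.
\end{proof}

\subsection{Lower bounds on entropy production}\label{sec:prod}

\begin{proof}[Proof of Theorem \ref{th:prod}]
Fix $t>0$ and write $r=r(g,s):=\mu_t(g+s)/\mu_t(g)$. The forward equation gives $H'(t)=\EE[(\cL\log f_t)(X_t)]$, and $\sum_g\mu_t(g)(r-1)=0$ for each $s$. Hence
\begin{eqnarray}
\label{production}
I(t) & = & \sum_{g,s\in G}\mu(s)\mu_t(g)\left(r-1-\log r\right).
\end{eqnarray}
Each of the two claims comes from a lower bound on $r-1-\log r$.

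For the first claim, take $K:=e^{2\ell}$ with $\ell=\ell(t)$. This is allowed in Proposition \ref{pr:poincare}, because $K-\frac{1}{\mu_\star t}\ge e^{2\ell}-e^\ell\ge e^2-e>4$. Choosing $h=\log f_t$, we get
\begin{eqnarray}
\label{varent}
V(t) & \le & 4t\sum_{g,s\in G}\mu(s)\mu_t(g)\min\{1,Kr\}\log^2r.
\end{eqnarray}
For $\theta\in[0,1]$ we have $r^\theta\ge K^{-\theta}\min\{1,Kr\}$, so Taylor's formula gives
\begin{eqnarray*}
r-1-\log r & = & \log^2r\int_0^1(1-\theta)r^\theta\,\dd\theta
\ \ge \ \min\{1,Kr\}\log^2r\int_0^1(1-\theta)K^{-\theta}\,\dd\theta.
\end{eqnarray*}
The last integral equals $(2\ell-1+e^{-2\ell})/(4\ell^2)$, which is at least $1/(4\ell)$ since $\ell\ge 1$. Comparing (\ref{production}) with (\ref{varent}) now shows that $V(t)\le 16\,t\,\ell\,I(t)$.

For the second claim, $\log r\le 2(\sqrt r-1)$ gives $r-1-\log r\ge(\sqrt r-1)^2$. Thus, by (\ref{production}) and (\ref{def:gap}),
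\begin{eqnarray*}
I(t) & \ge & 2\left\langle\sqrt{f_t},-\cL\sqrt{f_t}\right\rangle \ \ge \ 2\,\gap\,(1-\beta^2),
\qquad\textrm{where }\beta:=\left\langle\sqrt{f_t},1\right\rangle.
\end{eqnarray*}
Finally, $\dd^2(t)\le 1-\beta^2$, because the Cauchy--Schwarz inequality gives
\begin{equation*}
2\dd(t) \ = \ \left\langle\big|\sqrt{f_t}-1\big|,\sqrt{f_t}+1\right\rangle \ \le \ \sqrt{(2-2\beta)(2+2\beta)}.\qedhere
\end{equation*}
\end{proof}

This completes the proof of Theorem \ref{th:wmix}, and hence of Corollary \ref{co:cutoff}. It remains to treat the logarithmically sparse regime, where we follow the counting idea of \cite[Lemma 2]{BHS}.

\begin{proof}[Proof of Corollary \ref{co:sparse}]
If there is a cutoff, then $\tmix(\varepsilon)/\tmix\to 1$ for each $\varepsilon<1/(2e)$. By (\ref{classical}), $\liminf\gap\,\tmix\ge\log\frac{1}{2\varepsilon}$ for all such $\varepsilon$, which is the product condition.

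For the converse, it suffices by Corollary \ref{co:cutoff} to bound $\mu_\star\tmix$ away from $0$. Suppose that $1/\mu_\star\le a\log|G|$, and let $D:=|\supp(\mu)|\le 1/\mu_\star$. Let $A$ be the set of sums of at most $4\tmix$ elements of $\supp(\mu)$, repetitions allowed. Markov's inequality gives $\PP(X_{\tmix}\in A)\ge 3/4$, so $\cU(A)\ge\frac34-\frac{1}{2e}>\frac12$. In particular $|A|\ge 2$ and $|G|\le 2|A|\le|A|^2$. For any $\theta\in(0,1)$, it follows that
\begin{eqnarray*}
\sqrt{|G|} \ \le \ |A| & \le & \sum_{x\in\dN^D}\theta^{x_1+\cdots+x_D-4\tmix} \ = \ \theta^{-4\tmix}(1-\theta)^{-D}.
\end{eqnarray*}
Taking logarithms and multiplying by $\mu_\star$ yields
\begin{eqnarray*}
\frac{1}{2a} & \le & 4\mu_\star\tmix\log\frac1\theta+\log\frac{1}{1-\theta}.
\end{eqnarray*}
The choice $\theta=1-e^{-1/(4a)}$ gives a positive lower bound on $\mu_\star\tmix$ that depends only on $a$.
\end{proof}

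\begin{thebibliography}{99}

\bibitem{BHS}
G.~Blachar, J.~Hermon and J.~Salez.
\newblock Cutoff on abelian groups.
\newblock arXiv:2611.23180, 2026.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart.
\newblock {\em Concentration inequalities: a nonasymptotic theory of independence}.
\newblock Oxford University Press, 2013.

\bibitem{ES}
B.~Efron and C.~Stein.
\newblock The jackknife estimate of variance.
\newblock {\em Ann. Statist.}, 9(3):586--596, 1981.

\bibitem{GLWY}
A.~Guillin, C.~L\'eonard, L.~Wu and N.~Yao.
\newblock Transportation-information inequalities for Markov processes.
\newblock {\em Probab. Theory Related Fields}, 144:669--695, 2009.

\bibitem{HHS}
J.~Hermon, X.~Huang and J.~Salez.
\newblock Cutoff for random walks on nilpotent groups.
\newblock arXiv:2610.35561, 2026.

\bibitem{Miclo}
L.~Miclo.
\newblock An example of application of discrete Hardy's inequalities.
\newblock {\em Markov Process. Related Fields}, 5(3):319--330, 1999.

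\bibitem{PS1}
F.~Pedrotti and J.~Salez.
\newblock A new cutoff criterion for non-negatively curved chains.
\newblock arXiv:2501.13079, 2025.

\bibitem{PS2}
F.~Pedrotti and J.~Salez.
\newblock A transport approach to the cutoff phenomenon.
\newblock arXiv:2509.08560, 2025.

\bibitem{PS3}
F.~Pedrotti and J.~Salez.
\newblock The local product condition implies cutoff.
\newblock arXiv:2607.05345, 2026.

\bibitem{Salez24}
J.~Salez.
\newblock Cutoff for non-negatively curved Markov chains.
\newblock {\em J. Eur. Math. Soc.}, 26(11):4375--4392, 2024.

\bibitem{SalezDiff}
J.~Salez.
\newblock Cutoff for non-negatively curved diffusions.
\newblock arXiv:2501.01304, 2025.

\bibitem{SalezNotes}
J.~Salez.
\newblock Modern aspects of Markov chains: entropy, curvature and the cutoff phenomenon.
\newblock arXiv:2508.21055, 2025.

\bibitem{Zhu}
H.~Zhu.
\newblock Cutoff for random Cayley graphs of finite groups.
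\newblock arXiv:2610.41347, 2026.

\end{thebibliography}

\end{document}
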